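\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\E{{\mathbb E}}
\newcommand\p{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\B{{\mathbb B}}
\newcommand\F{{\mathbb F}}
\newcommand\LL{{\mathbb L}}
\newcommand\D{{\mathcal D}}
\newcommand\G{{\mathcal G}}
\newcommand\HH{{\mathcal H}}
\newcommand\CC{{\mathcal C}}
\newcommand\I{{\mathcal I}}
\newcommand\OO{{\mathcal O}}
\newcommand\n{{\bf n}}
\newcommand\ind{{\bf 1}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The weak invariance principle for random fields under a two-sided $\LL^1$-projective criterion: Vapnik--Chervonenkis classes and spaces of type 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
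\maketitle

\begin{abstract}
We show that the Bolthausen--Dedecker mixing condition for the central limit theorem on $\Z^d$ implies the weak invariance principle. No extra moment or mixing rate is needed, and the convergence is uniform over any Vapnik--Chervonenkis class of sets. This is a particular case of a theorem for fields with values in an arbitrary separable Banach space of type 2, under an $\LL^1$-projective criterion which involves one variable at a time and no commuting filtration. For bounded fields the required rate is optimal. The main tool is a Rademacher symmetrization inequality for dependent fields, proved by deleting dyadic blocks at random with probabilities that depend on the field. We give applications to linear fields, finitary factors and empirical processes.
\end{abstract}

\noindent{\it MSC2020 subject classifications:} 60F17; 60G60; 60B12; 60E15.

\section{Introduction}

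Consider an ergodic measure-preserving action $(T_i)_{i\in\Z^d}$ on a probability space, a centered real random variable $f$, and the field $X_i=f\circ T_i$. Let $Q_f$ be the generalized inverse of $x\mapsto\p(|f|>x)$. Set $\alpha(0)=1$ and, for $r\geq1$,
\[
\alpha(r)=\sup\big\{|\p(A\cap B)-\p(A)\p(B)| : A\in\sigma(X_0),\ B\in\sigma(X_j,\ |j|_\infty\geq r)\big\}.
\]
This coefficient is usually denoted by $\alpha_{1,\infty}(r)$. Improving on Bolthausen \cite{Bo}, Dedecker \cite{D98} deduced from an $\LL^1$-projective criterion that the central limit theorem (CLT) holds as soon as
\begin{equation}\label{BD}
\sum_{r\geq0}(r+1)^{d-1}\int_0^{\alpha(r)}Q_f^2(u)\,du<\infty .
\end{equation}
When $d=1$, such conditions also give the weak invariance principle (WIP); see Doukhan, Massart and Rio \cite{DMR} and Dedecker and Rio \cite{DR}. For $d\geq2$, and for vector-valued variables, the closest results known to us are the following.
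\begin{itemize}
\item Dedecker \cite{D01} obtained the WIP for quadrants under an $\LL^p$ version of his criterion with $p>1$. This asks for more than two moments and for a faster rate than \eqref{BD}.
\item For commuting filtrations, Voln\'y and Wang \cite{VW} proved the WIP under Hannan's $\LL^2$ condition. Cuny, Dedecker and Merlev\`ede \cite{CDM} proved the CLT under an $\LL^1$ condition. Their WIP requires in addition a control of the conditional expectations of products $X_iX_j$, and they point out the difficulty of doing without it.
\item For iid fields, a second moment gives the WIP over any Vapnik--Chervonenkis (VC) class (Alexander \cite{Al}). For dependent fields, general classes of sets are treated in \cite{D01} under an $\LL^\infty$ criterion or under $\phi$-mixing. For functions of iid fields, El Machkouri, Voln\'y and Wu \cite{EVW} treat a class of VC index $V$ under an $\LL^p$ condition with $p>2(V-1)$.
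\item The CLT holds for all centered square integrable iid vectors exactly in the spaces of type 2 (Hoffmann-J\o rgensen and Pisier \cite{HP}). Under projective criteria it is known for sequences in 2-smooth spaces (Cuny \cite{Cu}, Bigot \cite{Bi}). This class is smaller, since a space of type 2 need not even be reflexive \cite{Ja}.
\end{itemize}

We prove that \eqref{BD} alone implies the WIP, in every dimension and over every VC class (Corollary \ref{cormix}). Our general result, Theorem \ref{WIP}, holds for fields with values in any separable space of type 2, and it covers functions of iid fields which are not mixing. Its hypothesis is the convergence of the quantile series used in \cite{CDM} for the CLT, with coefficients that involve no products. The conditioning is on the outside of a ball, as in \eqref{BD}, rather than on a past. For this reason our criterion does not contain the one-sided criteria of \cite{DR,CDM,Bi}, about which we make no claim.

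Tightness comes from a symmetrization inequality, Theorem \ref{sym}. It allows one to put independent signs in front of blocks of a \emph{fixed} size, at a negligible cost. Suppose first that $\E(X_i|X_j,j\neq i)=0$ (see \cite{PR} for martingale difference fields). Then symmetrization follows by conditioning on a random half of the sites, a classical device of decoupling theory \cite{PG}. In general there is dependence at every scale, and treating the scales one at a time loses too much. We treat them together. Each dyadic block is deleted or doubled with a probability which is small unless the sum over the block is abnormally large. Forcing the deletion of one block is a change of measure, and we apply the type inequality to the sum of the likelihood ratios. The use of biased coins in place of smoothness of the norm is inspired by the work of Ivanisvili, van Handel and Volberg \cite{IHV} on Enflo type.

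We use the following notations. The cardinality of $\Lambda$ is $\#\Lambda$, and $X(\Lambda)=\sum_{i\in\Lambda}X_i$. The letter $\eps$, with an index, denotes independent symmetric signs, independent of everything else. The dyadic cubes of level $k$ are the sets $2^kj+\{0,\dots,2^k-1\}^d$, where $j\in\Z^d$ is called the position of the cube. They form the family $\D_k$. We write $a\ll b$ when $a\leq Cb$ for a constant $C$.

\section{The symmetrization inequality}\label{secsym}

\subsection{The projective condition}

Stationarity is not needed in this section. Let $({\mathcal A}_i)_{i\in\Z^d}$ be $\sigma$-algebras and, for $r\geq1$, let
\[
\I_i(r)=\bigvee_{|j-i|_\infty<r}{\mathcal A}_j,\qquad \OO_i(r)=\bigvee_{|j-i|_\infty\geq r}{\mathcal A}_j .
\]
Let $(X_i)_{i\in\Z^d}$ be centered variables with values in a separable Banach space $(\B,|\cdot|)$. Let $Q$ be a non-increasing, integrable, nonzero function on $(0,1)$ with $Q_{|X_i|}\leq Q$ for all $i$. Set $G(x)=\inf\{u:\int_0^uQ\geq x\}$. Let $(\gamma(r))_{r\geq0}$ be a non-increasing sequence with $\gamma(0)=\int_0^1Q$ and such that, for all $i$ and all $r\geq1$,
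\begin{equation}\label{gamma}
\E\big|\E(X_i|\OO_i(r))\big|\leq\gamma(r),\qquad \E\big|X_i-\E(X_i|\I_i(r))\big|\leq2\gamma(r).
\end{equation}
The second inequality is void when ${\mathcal A}_i=\sigma(X_i)$. Our condition, whose form goes back to Dedecker and Doukhan \cite{DD}, is
\begin{equation}\label{P}
\Sigma:=\sum_{r\geq0}(r+1)^{d-1}\int_0^{\gamma(r)}Q\circ G(u)\,du<\infty .
\end{equation}
Note that $\int_0^xQ\circ G=\int_0^{G(x)}Q^2$. For bounded fields, \eqref{P} reads $\sum_r r^{d-1}\gamma(r)<\infty$.

\subsection{The inequality}

Sums are measured with a seminorm $\|\cdot\|\leq|\cdot|$ on $\B$, and we write $\|Y\|_p=(\E\|Y\|^p)^{1/p}$. We assume that there exists $\tau$ such that, for all $\eta\in(0,1]$ and all finite families $(x_j)$ in $\B$,
\begin{equation}\label{T}
\Big\|\sum_j\eps_jx_j\Big\|_2\leq\frac\tau\eta\Big(\sum_j\|x_j\|^{2-2\eta}|x_j|^{2\eta}\Big)^{1/2}.
\end{equation}
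This holds if the seminorm has type 2, that is, if $\E\|\sum\eps_jx_j\|^2\leq\tau^2\sum\|x_j\|^2$.

\begin{theorem}\label{sym}
Assume \eqref{P} and \eqref{T}. There exist $C=C(d,\tau)$ and a sequence $\delta_K\to0$, depending only on $(d,\tau,Q,\gamma)$, such that for every finite $\Lambda\subset\Z^d$ and every $K\geq1$,
\begin{equation}\label{sym1}
\|X(\Lambda)\|_2\leq C\,\Big\|\sum_{B\in\D_K}\eps_BX(B\cap\Lambda)\Big\|_2+\delta_K\sqrt{\#\Lambda}.
\end{equation}
Moreover,
\begin{equation}\label{sym2}
\E\|X(\Lambda)\|^2\leq C\,\Sigma\,\#\Lambda .
\end{equation}
\end{theorem}

Condition \eqref{T} is designed to include suprema over VC classes. A class of measurable functions with values in $[-1,1]$ is \emph{of VC type}, with constant $a\geq2$, if for every probability $\nu$ and every $t\in(0,1]$ it is covered by at most $(a/t)^a$ balls of radius $t$ in $\LL^2(\nu)$. The indicators of a VC class of sets have this property \cite[Theorem 2.6.4]{vW}. The next lemma is proved in the appendix.

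\begin{lemma}\label{VC}
Let $(\F,|\cdot|)$ be a separable Banach space of type 2, and $\HH$ a class of VC type on a finite set $I$. On $\B=\ell^1(I,\F)$, set $x(h)=\sum_ih(i)x(i)$ and $\|x\|=\sup_{h\in\HH}|x(h)|$. If $\sum_j|x_j|^2\leq s^2$ and $\sup_h\sum_j|x_j(h)|^2\leq t^2s^2$ with $0<t\leq1$, then
\begin{equation}\label{dudley}
\Big\|\sum_j\eps_jx_j\Big\|_2\ll st\sqrt{\log(e/t)}.
\end{equation}
Moreover \eqref{T} holds. The constants depend only on $a$ and on the type 2 constant of $\F$.
\end{lemma}

Let $X_ie_i\in\ell^1(\Lambda,\F)$ be the vector equal to $X_i$ at $i$ and to $0$ elsewhere. Applying \eqref{sym2} to these vectors gives a maximal inequality with no logarithmic factor.

\begin{corollary}\label{max}
Let $(X_i)$ take its values in a separable space $\F$ of type 2 and satisfy \eqref{P}. For any VC class $\CC$ of subsets of $\Z^d$ (for instance the rectangles) and any finite $\Lambda$,
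\[
\E\sup_{A\in\CC}|X(A\cap\Lambda)|^2\leq C\,\Sigma\,\#\Lambda,
\]
where $C$ depends only on $d$, the VC index of $\CC$ and the type 2 constant of $\F$.
\end{corollary}

\section{The weak invariance principle}\label{secwip}

We return to $X_i=f\circ T_i$, where $f$ is now centered with values in a separable Banach space $\F$. The action is ergodic, but its generators need not be. For $\n=(n_1,\dots,n_d)$, let $\Lambda_\n=\prod_q\{1,\dots,n_q\}$ and $|\n|=n_1\cdots n_d$. For a bounded Borel function $g$ on $[0,1]^d$, extended by $0$, let $g_{\n,i}$ be its mean value on $\prod_q((i_q-1)/n_q,i_q/n_q]$, and set
\[
W_\n(g)=|\n|^{-1/2}\sum_{i\in\Lambda_\n}g_{\n,i}X_i .
\]
For indicators, this is the usual smoothed partial sums process. Given a class $\CC$, let $C_u(\CC,\F)$ be the space of maps from $\CC$ to $\F$ which are uniformly continuous for the distance of $\LL^2([0,1]^d)$, with the supremum norm.

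\begin{theorem}\label{WIP}
Assume that $\F$ has type 2 and that \eqref{P} holds. Let $\CC$ be a class of VC type on $[0,1]^d$. Then, as $\min_qn_q\to\infty$, $W_\n$ converges in law in $C_u(\CC,\F)$ to a centered Gaussian process $W$. For $\phi,\phi'\in\F^*$,
\[
\E\big(\phi(W(g))\phi'(W(g'))\big)=\int gg'\ \sum_{j\in\Z^d}\E\big(\phi(X_0)\phi'(X_j)\big),
\]
and the series converges absolutely.
\end{theorem}

The indicators of quadrants give the convergence to a Brownian sheet in $C([0,1]^d,\F)$, and $\CC=\{1\}$ gives the CLT in $\F$.

Type 2 is necessary already for iid fields \cite{HP}. The VC property is necessary in Corollary \ref{max}, as one sees by putting independent signs on a shattered set. For bounded fields, the rate cannot be weakened at all.

\begin{proposition}
Let $a(r)$ decrease to $0$, with $\sum_rr^{d-1}a(r)=\infty$. There is a stationary, ergodic, centered field with values in $\{-1,0,1\}$ for which $\alpha(r)$ and $\E|\E(X_0|X_j,|j|_\infty\geq r)|$ are at most $a(r)$ for all $r\geq1$, and $n^{-d/2}X(\{1,\dots,n\}^d)$ is not tight.
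\end{proposition}

\noindent{\bf Proof.} Take $0<c\leq1/2$ with $ca(1)\leq1/2$, and set $p_s=c(a(s)-a(s+1))$ for $s\geq1$. Select the cubes $A=j+\{0,\dots,s\}^d$ independently, with probability $p_s(s+1)^{-d}$. Let $X_i=\eps_A$ if $A$ is the only selected cube containing $i$, and $X_i=0$ otherwise. Ignoring the cubes with $s\geq r$ changes $X_0$ with probability at most $ca(r)$, and gives a centered variable independent of $(X_j)_{|j|_\infty\geq r}$. This proves the two bounds.

Given that $A$ is selected, the number $m_A$ of its sites lying in no other selected cube has mean at least $\#A/2$. By the ergodic theorem, summing over the selected cubes inside $\{1,\dots,n\}^d$, we get $\liminf n^{-d}\sum m_A^2\geq\frac14\sum_sp_s(s+1)^d=\infty$ almost surely. The Paley--Zygmund inequality, applied given the selection, ends the proof. $\square$

\section{Examples}

\subsection{Mixing random fields}

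Let $\beta(r)$ be the coefficient of absolute regularity between $\sigma(X_0)$ and $\sigma(X_j,|j|_\infty\geq r)$, with $\beta(0)=1$.

\begin{corollary}\label{cormix}
For real-valued ergodic fields, \eqref{BD} implies the conclusion of Theorem \ref{WIP}. The same holds in any separable space of type 2, with $\beta$ in place of $\alpha$.
\end{corollary}

\noindent{\bf Proof.} Take ${\mathcal A}_i=\sigma(X_i)$ and $Q=4Q_f$. Rio's covariance inequality \cite[Theorem 1.1]{Ri17} gives \eqref{gamma} with $\gamma(r)=\int_0^{\alpha(r)}Q$, and then $\int_0^{\gamma(r)}Q\circ G=\int_0^{\alpha(r)}Q^2$. In the vector case, Berbee's coupling lemma \cite[Chapter 5]{Ri17} gives \eqref{gamma} with $\gamma(r)=\int_0^{\beta(r)}Q$. $\square$

\subsection{Functions of iid fields}

Let $(U_i)$ be iid, ${\mathcal A}_i=\sigma(U_i)$, and let $f$ be a bounded centered function of $(U_i)$. Let $\delta(r)$ be the $\LL^1$ distance from $f$ to the $\I_0(r)$-measurable variables. Since $\I_0(r)$ and $\OO_0(r)$ are independent, both left-hand sides in \eqref{gamma} are at most $2\delta(r)$. So Theorem \ref{WIP} applies as soon as
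\begin{equation}\label{ned}
\sum_{r\geq1}r^{d-1}\delta(r)<\infty .
\end{equation}

\begin{corollary}
The conclusion of Theorem \ref{WIP} holds in the two following cases.
\begin{enumerate}
\item $f=h(Y)-\E h(Y)$, where $h$ is bounded and Lipschitz, $Y=\sum_{j\in\Z^d}a_jU_{-j}$, $|a_j|\ll\rho^{|j|_\infty}$ with $0<\rho<1$, and $\E\log^{2d}(1+|U_0|)<\infty$.
\item $f=h(Y)-\E h(Y)$, where $Y=(Y_i)$ is a finitary factor of $(U_i)$ with coding radius $R$, $h$ is bounded and, for some $p\geq d-1$,
\[
\sum_mm^p\,{\rm var}_m(h)<\infty\quad\text{and}\quad\E R^{d+d^2/(p+1)}<\infty .
\]
Here ${\rm var}_m(h)$ is the supremum of $|h(y)-h(y')|$ over configurations that agree on $[-m,m]^d$. If $h$ depends on finitely many coordinates, $\E R^d<\infty$ is enough.
\end{enumerate}
\end{corollary}

Item 1 is proved in \cite{CDM} for causal fields on $\Z^2$ and quadrants. In the setting of Item 2, Brice\~no, Kosloff and Paviato \cite{BKP} obtain the WIP for quadrants from a moment of $R$ of order greater than $2d^2+d^2/(p+1)$.

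\medskip
\noindent{\bf Proof.} In the first case, truncating the series gives
\[
\delta(r)\ll\sum_{m\geq r}m^{d-1}\big(\rho^{m/2}+\p(|U_0|>\rho^{-m/2})\big),
\]
which implies \eqref{ned}. In the second case, $Y_0$ coincides on $\{R<r\}$ with an $\I_0(r)$-measurable variable. Hence $\delta(r)\ll{\rm var}_m(h)+(m+1)^d\p(R\geq r/2)$ for $m\leq r/2$. To get \eqref{ned}, take $m=\lfloor r^{d/(p+1)}/2\rfloor$, or $m$ constant if $h$ is local. $\square$

\subsection{Empirical processes}

For absolutely regular sequences, results of the following kind are due to Rio \cite{Ri98}.

\begin{corollary}
Let $(Y_i)_{i\in\Z^d}$ be a stationary ergodic field with values in a measurable space, with marginal law $P$ and coefficients $\beta(r)$. Let $\CC$ be a countable class of VC type. If $\sum_rr^{d-1}\beta(r)<\infty$, then $\nu_\n(g)=|\n|^{-1/2}\sum_{i\in\Lambda_\n}(g(Y_i)-Pg)$ converges in law in $\ell^\infty(\CC)$ to a tight Gaussian process.
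\end{corollary}

\noindent{\bf Proof.} The finite dimensional laws converge by Corollary \ref{cormix}. Let $\pi$ be a measurable map from the state space to a finite subset $I$ of it. The centered Dirac masses at $\pi(Y_i)$ satisfy \eqref{gamma} in $\ell^1(I)$ with $Q=2$ and $\gamma=2\beta$. On a finite class, $h\circ\pi$ can be made uniformly close to $h$. By Lemma \ref{VC} and monotone convergence, \eqref{sym1} and \eqref{sym2} therefore hold for the supremum of $\sqrt{|\n|}\,|\nu_\n|$ over any countable class of VC type.

Let $\HH=\{(g-g')/2:g,g'\in\CC,\ P(g-g')^2\leq\delta^2\}$ and $t_\n^2=\sup_{h\in\HH}|\n|^{-1}\sum_{i\in\Lambda_\n}h^2(Y_i)$. Inequality \eqref{sym2} for the class of the $h^2$ gives $t_\n^2\leq\delta^2+o_\p(1)$. By \eqref{sym1} and \eqref{dudley},
\[
\big\|\sup_{h\in\HH}|\nu_\n(h)|\big\|_2\ll2^{Kd/2}\Big(\delta+\big\|t_\n\sqrt{\log(e/t_\n)}\big\|_2\Big)+\delta_K .
\]
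Letting $\min_qn_q\to\infty$, then $\delta\to0$, then $K\to\infty$, we obtain asymptotic equicontinuity. $\square$

\section{Proofs of the results of Sections \ref{secsym} and \ref{secwip}}

In Sections \ref{s51} and \ref{s52}, implied constants depend only on $d$ and $\tau$. Passing to the quotient of $\B$ by the kernel of $\|\cdot\|$ preserves \eqref{gamma} and \eqref{T}. We may thus assume that $\|\cdot\|$ is a norm.

\subsection{Proof of Theorem \ref{sym}}\label{s51}

For a dyadic cube $A$, let $3A$ and $5A$ be the concentric cubes with three and five times its side. Let $A^{(r)}$ be its ancestor $r$ levels above. We write $A'\lessdot A$ when $A'$ is one of the $2^d$ children of $A$.

Fix $K\leq n$ and $A_\circ\in\D_n$. From now on, cubes are dyadic with level in $[K,n]$. An \emph{array} is a family $(x_A)$ of $\B$-valued variables, vanishing unless $A\subset A_\circ$, together with numbers $\lambda_k>0$ such that
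\begin{equation}\label{array}
\lambda_{k+1}\geq2^d\lambda_k,\qquad |S_A|\leq\lambda_k\ \text{ for }A\in\D_k,\qquad\text{where }S_A=\sum_{B\subset A}x_B .
\end{equation}
Let ${\mathcal N}(A)$ be the set of cubes contained in $3A$ whose level is at most that of $A$. Let $\G_A=\sigma(x_B:B\notin{\mathcal N}(A))$, so that $\G_A\subset\G_{A'}$ if $A'\lessdot A$. Define
\begin{align*}
w_k&=\lambda_k\sum_{A\in\D_k}\E|\E(S_A|\G_A)|+\sum_{A\in\D_{k+1}}\E\big((\lambda_k^2+|x_A|^2)\ind_{x_A\neq0}\big),\\
b_k(p)&=\lambda_k^{2-p}\sum_{A\in\D_k}\E\|S_A\|^p ,
\end{align*}
the second sum in $w_n$ being omitted. Note that $b_k(p)$ is non-increasing in $p$.

\begin{proposition}\label{core}
For any array,
\[
\|S_{A_\circ}\|_2^2\ll\Big\|\sum_{B\in\D_K}\eps_Bx_B\Big\|_2^2+\sum_{k=K}^n\big(w_k+b_k(5/2)\big).
\]
\end{proposition}

\begin{lemma}\label{apriori}
Let $2\leq p'<p\leq3$. There are $c,C>0$, depending only on $(d,\tau,p,p')$, such that for any array
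\[
b_k(p)\leq C\,2^{-c(k-K)}b_K(p')+C\sum_{l=K}^{k-1}2^{-c(k-l)}w_l .
\]
\end{lemma}

The proposition is proved in Section \ref{s52} and the lemma in the appendix. We first deduce the theorem from them.

\medskip
\noindent{\it 1. Truncation.} For $k\geq1$, let $u_k=\max(G(\gamma(2^{k-1})),t_k)$, where $t_k\in(0,1]$ is non-increasing and $\int_0^{t_k}Q^2\leq4^{-kd}\Sigma$. Set
\[
\gamma_k=\int_0^{u_k}Q\geq\gamma(2^{k-1}),\qquad v_k=\int_0^{u_k}Q^2,\qquad M_k=\frac{v_k}{\gamma_k},\qquad\bar w_k=2^{kd}\sum_{l\geq k}v_l .
\]
By \eqref{P},
\begin{equation}\label{sumv}
\sum_{k\geq1}\bar w_k\ll\sum_{k\geq1}2^{kd}v_k\ll\Sigma .
\end{equation}
Since $M_k$ is a weighted mean of $Q$ over $(0,u_k)$, it is non-decreasing in $k$, and $Q\leq M_k$ on $[u_k,1)$. Hence $\E(|X_i|-M_k)_+\leq\gamma_k$ and $\E(|X_i|-M_k)_+^2\leq v_k$. Let
\[
X_{i,k}=\E\big(X_i\min(1,M_k/|X_i|)\,\big|\,\I_i(2^{k-1})\big).
\]
The distance from $X_{i,k}$ to $X_i\min(1,M_k/|X_i|)$ is at most $2M_k$, and by \eqref{gamma} its mean is at most $4\gamma_k$. Therefore
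\begin{equation}\label{trunc}
|X_{i,k}|\leq M_k,\qquad\E|X_i-X_{i,k}|\leq5\gamma_k,\qquad\E|X_i-X_{i,k}|^2\leq18v_k .
\end{equation}

\noindent{\it 2. Construction of an array.} After a translation by an element of $2^K\Z^d$, we may assume that $\Lambda\subset A_\circ=\{0,\dots,2^n-1\}^d$ for all large $n$. Let $\lambda_k=3\cdot2^{kd}M_k$. For $A\in\D_k$, set $\bar S_A=\sum_{i\in A\cap\Lambda}X_{i,k}$ and, if $k>K$,
\[
y_A=\bar S_A-\sum_{A'\lessdot A}\bar S_{A'},\qquad p_A=\min(1,|y_A|/\lambda_{k-1}).
\]
The corrections $y_A$ are small in mean. We replace them by corrections which are rarely nonzero. Let $(U_A)$ be iid, uniform on $(0,1)$, and independent of the original probability space. Set $S_A=\bar S_A$ at level $K$ and, at higher levels,
\[
S_A=\sum_{A'\lessdot A}\bar S_{A'}+\frac{y_A}{p_A}\ \text{ if }U_A<p_A,\qquad S_A=\sum_{A'\lessdot A}S_{A'}\ \text{ otherwise.}
\]
By induction, $|S_A|\leq\lambda_k$, and integrating $S_A$ over $(U_B)_{B\subset A}$ gives $\bar S_A$. So we get an array by setting $x_A=S_A$ at level $K$ and $x_A=S_A-\sum_{A'\lessdot A}S_{A'}$ above. We claim that
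\begin{equation}\label{wk}
w_k\ll\bar w_k\,\#\Lambda .
\end{equation}

If $A\in\D_{k+1}$, then $x_A=0$ unless $U_A<p_A$, and $|x_A|\ll\lambda_k+|y_A|$. By \eqref{trunc},
\begin{equation}\label{rare}
\sum_{A\in\D_{k+1}}\p(x_A\neq0)\ll\frac{\gamma_k}{\lambda_k}\#\Lambda,\qquad\sum_{A\in\D_{k+1}}\E|y_A|^2\ll2^{kd}v_k\,\#\Lambda .
\end{equation}
This bounds the second sum in $w_k$.

Now let $A\in\D_k$. Let $\HH_A$ be generated by the ${\mathcal A}_j$ with ${\rm dist}(j,A)\geq2^{k-1}$ and the $U_B$ with $B\not\subset A$. By \eqref{gamma} and \eqref{trunc},
\[
\E|\E(S_A|\HH_A)|=\E|\E(\bar S_A|\HH_A)|\leq6\gamma_k\,\#(A\cap\Lambda).
\]
Let $E_A$ be the event that $x_B\neq0$ for some $B$ of level greater than $k$ with $A\subset3B$. For $B\in\D_l$, the variable $x_B$ depends only on $(U_D)_{D\subset B}$ and on the ${\mathcal A}_j$ with ${\rm dist}(j,B)<2^{l-1}$. Hence each generator $x_B$ of $\G_A$ either is $\HH_A$-measurable or vanishes outside $E_A$. So $\G_A$ is contained in the $\sigma$-algebra $\G'$ of events which coincide outside $E_A$ with an event of $\HH_A$. Since
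\[
\E(S_A|\G')=S_A\ind_{E_A}+\ind_{E_A^c}\frac{\E(S_A\ind_{E_A^c}|\HH_A)}{\p(E_A^c|\HH_A)},
\]
we get $\E|\E(S_A|\G_A)|\leq\E|\E(S_A|\HH_A)|+2\lambda_k\p(E_A)$. Finally, by \eqref{rare} and the monotonicity of $(M_l)$,
\[
\lambda_k^2\sum_{A\in\D_k}\p(E_A)\ll\#\Lambda\sum_{l\geq k}2^{(l-k)d}\frac{\lambda_k^2\gamma_l}{\lambda_l}\ll\#\Lambda\,2^{kd}\sum_{l\geq k}M_l\gamma_l=\bar w_k\,\#\Lambda .
\]
This proves \eqref{wk}.

\medskip
\noindent{\it 3. Conclusion.} Carry out the construction first with bottom level $1$. Then $b_1(2)\ll\Sigma\,\#\Lambda$. Apply Lemma \ref{apriori} at level $K$ with $(p',p)=(2,9/4)$. By Jensen's inequality and \eqref{wk},
\[
\lambda_K^{-1/4}\sum_{A\in\D_K}\E\|\bar S_A\|^{9/4}\ll\bar\delta_K^2\,\#\Lambda,\qquad\text{where }\bar\delta_K^2=2^{-cK}\Sigma+\sum_{l\geq1}2^{-c(K-l)_+}\bar w_l .
\]
By \eqref{sumv}, $\bar\delta_K\to0$ and $\bar\delta_K^2\ll\Sigma$. The left-hand side is $b_K(9/4)$ for the array with bottom level $K$. For that array, Lemma \ref{apriori} with $(p',p)=(9/4,5/2)$ gives $\sum_k(w_k+b_k(5/2))\ll\bar\delta_K^2\#\Lambda$. By Jensen's inequality and Proposition \ref{core},
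\[
\|\bar S_{A_\circ}\|_2^2\ll\Big\|\sum_{B\in\D_K}\eps_B\bar S_B\Big\|_2^2+\bar\delta_K^2\,\#\Lambda .
\]
By \eqref{T} with $\eta=1$ and \eqref{trunc}, we can replace $\bar S_B$ by $X(B\cap\Lambda)$ at a cost $\ll2^{Kd}v_K\#\Lambda\leq\bar\delta_K^2\#\Lambda$. As $n\to\infty$, $\bar S_{A_\circ}\to X(\Lambda)$ in $\LL^2$, and \eqref{sym1} follows. Taking $K=1$ and using \eqref{T} once more gives \eqref{sym2}. $\square$

\subsection{Proof of Proposition \ref{core}}\label{s52}

Write $S=S_{A_\circ}$, $R=\|\sum_{B\in\D_K}\eps_Bx_B\|_2$ and $\Gamma=\sum_k(w_k+b_k(5/2))$. We use the intermediate norm
\[
[x]=\inf\Big\{\sum_m\|y_m\|^{5/6}|y_m|^{1/6}: x=\sum_my_m\text{ (finite sum)}\Big\},
\]
which satisfies $\|x\|\leq[x]\leq\|x\|^{5/6}|x|^{1/6}\leq|x|$. For any $t>[x]$, $x$ is the mean of a simple random vector $y$ with $\|y\|^{5/6}|y|^{1/6}\leq t$. So \eqref{T} with $\eta=1/6$ and Jensen's inequality give $\E\|\sum\eps_jx_j\|^2\ll\sum[x_j]^2$. By the usual symmetrization, if centered variables $Y_j$ can be split into $\chi$ families of independent variables, then
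\begin{equation}\label{colour}
\E\Big\|\sum_jY_j\Big\|^2\ll\chi\sum_j\E[Y_j]^2 .
\end{equation}
Here and below, $\E[Y]^p$ means $\E([Y]^p)$.

\medskip
\noindent{\it 1. The deletion probabilities.} Set $\sigma_A=[S_A]$ at level $K$ and, above,
\[
\sigma_A=[S_A]+2^{-d/2}\sum_{A'\lessdot A}\sigma_{A'} .
\]
By \eqref{array}, $\sigma_A\leq4\lambda_k$ for $A\in\D_k$. Let $c_k=\lambda_k^{-1}\sum_{A\in\D_k}\E\sigma_A^3$ and $c_{K-1}=0$. The inequalities of Minkowski and H\"older give $c_k^{1/3}\leq b_k(5/2)^{1/3}+2^{-d/6}c_{k-1}^{1/3}$. Hence
\begin{equation}\label{ck}
\sum_kc_k\ll\Gamma .
\end{equation}
For a small $\kappa=\kappa(d)>0$, fixed below, define $q_A=\kappa$ at level $K$ and
\[
q_A=\kappa\Big(\ind_{x_A\neq0}+\frac1{\lambda_{k-1}}\sum_{A'\lessdot A}\sigma_{A'}\Big)\qquad\text{for }A\in\D_k,\ k>K .
\]
Then
\begin{equation}\label{q3}
\sum_{A\in\D_{k+1}}\E q_A^3\ll\lambda_k^{-2}(w_k+c_k).
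\end{equation}

For $B\in\D_k$, let $q_A^B$ be the value of $q_A$ when all the $x_D$, $D\in{\mathcal N}(B)$, are replaced by $0$. It is $\G_B$-measurable. Set
\[
\Delta_{A,B}=|q_A^B-q_A|,\qquad\theta_B=\frac1{\lambda_k}\sum_{D\in\D_k,\,D\subset3B}\sigma_D\leq4\cdot3^d .
\]
Let $A\in\D_{k+r}$ with $r\geq1$. Each $\sigma_{A'}$ is a seminorm of the array, and $\sum_{j\geq0}2^{-jd/2}\leq4$. So
\[
\Delta_{A,B}\leq\frac{4\kappa}{\lambda_{k+r-1}}\sum_{D\in\D_k,\,D\subset A\cap3B}\sigma_D,\qquad\text{while}\qquad q_A\geq\frac{\kappa\,2^{-(r-1)d/2}}{\lambda_{k+r-1}}\sum_{D\in\D_k,\,D\subset A}\sigma_D .
\]
It follows that, with $C_d$ depending only on $d$,
\begin{equation}\label{schur}
\sum_{B\in\D_k}\Delta_{A,B}\leq C_d2^{rd/2}q_A,\qquad\sum_{A\in\D_{k+r}}\Delta_{A,B}\leq C_d\kappa\,2^{-rd}\theta_B .
\end{equation}
All the $q_A$, and all the $q_A^B$ with $A$ of level at least $k$, are thus at most $C'_d\kappa$. We fix $\kappa$ so that $(1+2C'_d\kappa)^{5^d}\leq2^{1/6}$. In particular these numbers are less than $1/4$.

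\medskip
\noindent{\it 2. A decomposition of $S$.} With the convention $0/0=0$, let
\[
V_B=\frac{[S_B]}{\E([S_B]\,|\,\G_B)}\,\E(S_B|\G_B).
\]
This variable is dominated by $S_B$ and has the same conditional mean:
\begin{equation}\label{V}
\E(V_B|\G_B)=\E(S_B|\G_B),\qquad[V_B]\leq[S_B],\qquad\lambda_k\sum_{B\in\D_k}\E[V_B]\leq w_k .
\end{equation}
Set $Z_B=x_B+\sum_{B'\lessdot B}V_{B'}-V_B$, the sum being empty at level $K$. Then
\begin{equation}\label{Z}
\E(Z_B|\G_B)=0,\qquad\sum_BZ_B=S-V_{A_\circ}.
\end{equation}
If $B\in\D_k$ and $k>K$, the definition of $q_B$ gives
\[
\kappa\ind_{x_B\neq0}\leq q_B,\qquad\kappa[V_{B'}]\leq\lambda_{k-1}q_B\ \ (B'\lessdot B),\qquad\kappa[V_B]\leq\kappa[S_B]\leq\lambda_kq_B .
\]
For the last bound, distinguish the cases $x_B=0$ and $x_B\neq0$. In particular $Z_B=0$ when $q_B=0$. Set $z_B=[Z_B]/\sqrt{q_B}$. For $k>K$ we obtain
\[
z_B^2\ll|x_B|^2+\lambda_{k-1}\sum_{B'\lessdot B}[V_{B'}]+\lambda_k[V_B],
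\]
and at level $K$ we have $z_B\ll\sigma_B$. By \eqref{V}, H\"older's inequality and \eqref{ck},
\begin{equation}\label{z}
\sum_{B\notin\D_K}\E z_B^2\ll\Gamma,\qquad\sum_{B\in\D_K}\E(z_B^2\theta_B)\ll c_K\ll\Gamma .
\end{equation}

\noindent{\it 3. Random deletion and change of measure.} Given the array, let $\zeta_A$ be independent coins, equal to $1$ and to $-1$ with probability $q_A$ each, and to $0$ otherwise. Write $\E_\zeta$ for the expectation given the array. For $D\in\D_k$, let
\[
\xi_D=\prod_{A\in\D_k,\,A\subset5D}(1+\zeta_A),\qquad\text{and set}\qquad Y=\sum_B\Big(\prod_{D\supset B}\xi_D\Big)x_B,
\]
where $D=B$ is included in the product. Thus the factor $1+\zeta_A$ multiplies exactly those $x_B$ for which $B\subset5A$ and the level of $B$ is at most that of $A$. The variable $Y$ is bounded and involves finitely many coins. Since $\E_\zeta Y=S$, we have $\|S\|_2\leq\|Y\|_2$.

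Let $B\in\D_k$. Define a second product law $\p^B$ for the coins as follows. The coin $\zeta_B$ equals $-1$. The other coins of level at least $k$ have parameters $q_A^B$. Those of level less than $k$ keep their parameters $q_A$.

The key point is that \emph{the law of $Y$ under $\p^B$ is $\G_B$-measurable}. Indeed, $\zeta_B=-1$ removes all terms of level at most $k$ inside $5B$, and these include the terms indexed by ${\mathcal N}(B)$. If $A\subset3B$ has level less than $k$, then $5A\subset5B$, so $\zeta_A$ has no effect. All the other coins have $\G_B$-measurable parameters.

Suppose that $q_B>0$. If $A\neq B$ has level $k$, then $q_A^B\in\{0,q_A\}$. At higher levels, $q_A=0$ implies $q_A^B=0$ by \eqref{schur}. So $\p^B$ has a density with respect to the original law of the coins. We write it as
\[
L_B=\prod_{r=0}^{n-k}\rho_{B,r},
\]
where $\rho_{B,r}$ is the factor coming from level $k+r$. It depends only on the coins of that level inside $3B^{(r)}$. Under $\E_\zeta$, these factors are independent with mean one. Changing the parameter of one coin from $q\leq1/4$ to $q'$ has a density with variance $2(q-q')^2/(q(1-2q))\leq4(q-q')^2/q$. Using \eqref{schur}, we get
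\begin{equation}\label{rho}
\E_\zeta\rho_{B,0}^2\ll\frac1{q_B},\qquad\E_\zeta(\rho_{B,r}-1)^2\ll\sum_{A\in\D_{k+r}}\frac{\Delta_{A,B}^2}{q_A}\ll2^{-rd/2}\quad(r\geq1).
\end{equation}
In particular $\prod_{r\geq1}\E_\zeta\rho_{B,r}^2\ll1$. When $q_B=0$ we have $Z_B=0$, and we set $\rho_{B,r}=1$.

Choose linear forms $\phi_m$ with $\|y\|=\sup_m\phi_m(y)$ for all $y$. Let $\Phi(y)=\|y\|\phi_m$, where $m$ is the first index with $\phi_m(y)\geq\|y\|/2$. By the key point and \eqref{Z},
\[
\E\langle\Phi(Y),L_BZ_B\rangle=\E\langle\E^B\Phi(Y),Z_B\rangle=0 .
\]
Let $F=\sum_B(L_B-1)Z_B$, so that $\sum_BL_BZ_B=F+S-V_{A_\circ}$. Then
\[
\tfrac12\|Y\|_2^2\leq\E\langle\Phi(Y),Y\rangle=\E\langle\Phi(Y),Y-S-F+V_{A_\circ}\rangle .
\]
By \eqref{V}, $\|V_{A_\circ}\|_2^2\leq w_n\leq\Gamma$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{main}
\|S\|_2\leq2\big(\|F\|_2+\|Y-S\|_2+\sqrt\Gamma\big).
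\end{equation}

\noindent{\it 4. The bound for $F$.} Write $F=\sum_{r\geq0}F_r$, where
\[
F_r=\sum_B\rho_{B,0}\cdots\rho_{B,r-1}(\rho_{B,r}-1)Z_B
\]
and the sum is over the cubes of level at most $n-r$.

Consider first $F_0$. At level $K$, the variables $\rho_{B,0}=\kappa^{-1}\ind_{\zeta_B=-1}$ are iid, bounded and independent of the array. By symmetrization and the contraction principle, $\|\sum_{B\in\D_K}(\rho_{B,0}-1)x_B\|_2\ll R$. To the rest of $F_0$ we apply \eqref{colour} given the array, sorting the cubes by position modulo $3$. By \eqref{V}, \eqref{z} and \eqref{rho}, we obtain $\|F_0\|_2\ll R+\sqrt\Gamma$.

Let $r\geq1$. For $D\in\D_{k+r}$, let $F_{r,D}$ be the part of $F_r$ coming from the cubes $B\in\D_k$ inside $D$. Given the array, it is centered and depends only on the coins inside $3D$ with levels in $[k,k+r]$. In the next display, $B$ ranges over these cubes and $A$ over the $3^d$ cubes of $\D_{k+r}$ inside $3D$. Minkowski's inequality, \eqref{rho}, the Cauchy--Schwarz inequality and \eqref{schur} give
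\[
\E_\zeta[F_{r,D}]^2\ll\Big(\sum_A\sum_B\frac{z_B\Delta_{A,B}}{\sqrt{q_A}}\Big)^2\ll\sum_A\frac{\sum_B\Delta_{A,B}}{q_A}\sum_Bz_B^2\Delta_{A,B}\ll2^{-rd/2}\sum_Bz_B^2\theta_B .
\]
Sort the cubes $D$ by level modulo $r+1$ and by position modulo $3$. This gives $3^d(r+1)$ families of conditionally independent variables. By \eqref{colour} and \eqref{z}, $\|F_r\|_2^2\ll(r+1)2^{-rd/2}\Gamma$. Summing over $r$,
\begin{equation}\label{Fbound}
\|F\|_2\ll R+\sqrt\Gamma .
\end{equation}

\noindent{\it 5. The bound for $Y-S$.} Telescoping the products twice gives
\[
Y-S=\sum_D(\xi_D-1)\Big(\prod_{D'\supsetneq D}\xi_{D'}\Big)S_D=\sum_{r\geq0}H_r,\qquad H_r=\sum_D(\xi_D-1)\pi_{D,r}S_D,
\]
where $\pi_{D,0}=1$ and $\pi_{D,r}=\xi_{D^{(1)}}\cdots\xi_{D^{(r-1)}}(\xi_{D^{(r)}}-1)$ for $r\geq1$. For $D\in\D_k$, let $q_D^*=\sum_{A\in\D_k,A\subset5D}q_A$. By the choice of $\kappa$,
\[
\E_\zeta\xi_D^2\leq2^{1/6},\qquad\E_\zeta(\xi_D-1)^2\ll q_D^* .
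\]
Let $r\geq1$, and sort the cubes by level modulo $r+1$ and by position modulo $5$. Within one family, condition on the array and on the coins whose levels lie in the other residue classes. Then the $\pi_{D,r}$ are fixed, and the $\xi_D-1$ are independent and centered. Hence \eqref{colour} gives
\[
\|H_r\|_2^2\ll(r+1)2^{r/6}\sum_kJ_{k,r},\qquad\text{where }J_{k,r}=\sum_{D\in\D_k}\E\big(q^*_{D^{(r)}}[S_D]^2\big).
\]
Let $m=k+r-1$. By H\"older's inequality, \eqref{q3} and $\lambda_m\geq2^{(r-1)d}\lambda_k$,
\[
J_{k,r}\ll\Big(2^{rd}\,\frac{w_m+c_m}{\lambda_m^2}\Big)^{1/3}(\lambda_kc_k)^{2/3}\ll2^{-rd/3}(w_m+c_m+c_k).
\]
So $\|H_r\|_2^2\ll(r+1)2^{-r/6}\Gamma$ by \eqref{ck}.

It remains to bound $H_0$. At level $K$, the $\xi_D$ are bounded, independent of the array, and split into $5^d$ families of independent variables. As for $F_0$, their contribution to $\|H_0\|_2$ is $\ll R$. At higher levels, $q_D^*[S_D]^2\ll|x_D|^2+q_D^*\sum_{D'\lessdot D}[S_{D'}]^2$. By \eqref{colour}, the square of their contribution is $\ll\sum_k(w_k+J_{k,1})\ll\Gamma$.

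Thus $\|Y-S\|_2\ll R+\sqrt\Gamma$. Together with \eqref{main} and \eqref{Fbound}, this proves the proposition. $\square$

\subsection{Proof of Theorem \ref{WIP}}

\noindent{\it 1. Convergence of the finite dimensional laws.} We use Stein's method, as in \cite{Bo}, with a telescoping argument in the spirit of \cite{D98}. Fix finitely many $g^m\in\CC$ and $\phi_m\in\F^*$, and a $C^2$ function $\psi$ with $\psi,\psi',\psi''$ bounded. Implied constants may depend on them. With $X_{i,k}$ as in \eqref{trunc}, set
\[
a_i=|\n|^{-1/2}\sum_mg^m_{\n,i}\phi_m,\qquad Y_i=a_i(X_i),\qquad Z=\sum_iY_i=\sum_m\phi_m(W_\n(g^m)).
\]
Let $\Theta_k(i)=\{j:2^k<|j-i|_\infty\leq2^{k+1}\}$. For $j\in\Theta_k(i)$, the variable $X_{j,k}$ is $\OO_i(2^{k-1})$-measurable. Writing $|X_i|\leq M_k+(|X_i|-M_k)_+$, we get from \eqref{trunc}
\begin{equation}\label{cov}
\E\big(|X_i||X_j-X_{j,k}|\big)\leq10v_k,\qquad\E\big(|X_{j,k}|\,|\E(X_i|\OO_i(2^{k-1}))|\big)\leq v_k .
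\end{equation}
By \eqref{sumv}, the covariance series converge absolutely, and $\E Z^2$ is bounded.

Fix $K\geq1$, and let
\[
D_i=\sum_{|j-i|_\infty\leq2^K}Y_j,\qquad R_{i,k}=\sum_{l\geq k}\sum_{j\in\Theta_l(i)}a_j(X_{j,l}).
\]
The variables $R_{i,k}$ and $R_{i,k+1}$ are $\OO_i(2^{k-1})$-measurable, and they vanish for large $k$. Write
\[
\psi(Z-D_i)-\psi(0)=\big(\psi(Z-D_i)-\psi(R_{i,K})\big)+\sum_{k\geq K}\big(\psi(R_{i,k})-\psi(R_{i,k+1})\big).
\]
The two bounds in \eqref{cov} then give $\sum_i|\E(Y_i\psi(Z-D_i))|\ll\sum_{k\geq K}2^{kd}v_k$. Next, with $\Xi=\sum_{|j|_\infty\leq2^K}|X_j|$,
\[
\sum_i\E\big|Y_i\big(\psi(Z)-\psi(Z-D_i)-D_i\psi'(Z)\big)\big|\ll\E\big(\Xi^2\min(1,|\n|^{-1/2}\Xi)\big)\to0 .
\]

For fixed $j,m,m'$, consider the weights $\omega_i=|\n|^{-1}g^m_{\n,i}g^{m'}_{\n,i+j}$. They satisfy $\sum|\omega_i|\leq1$. By continuity of translations in $\LL^1$, $\sum\omega_i\to\int g^mg^{m'}$ and $\sum_i|\omega_{i+e}-\omega_i|\to0$ for each $e\in\Z^d$. Hence $\sum\omega_i\,h\circ T_i\to\E h\int g^mg^{m'}$ in $\LL^1$ when $h$ is a constant or a coboundary. By ergodicity, this extends to all $h\in\LL^1$. It follows that $\sum_iY_iD_i$ converges in $\LL^1$ to a constant. As $K\to\infty$, this constant tends to the variance $s^2$ prescribed by the theorem.

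Altogether, $\E(Z\psi(Z))-s^2\E\psi'(Z)\to0$. Since $Z$ is bounded in $\LL^2$, every limit law satisfies Stein's identity, and is therefore ${\mathcal N}(0,s^2)$.

\medskip
\noindent{\it 2. Tightness.} Fix $g\in\CC$. By \eqref{sym2} applied to $(g_{\n,i}X_i)$, $W_\n(g)$ is bounded in $\LL^2$. Let $\F_0\subset\F$ be a finite dimensional subspace. The seminorm ${\rm dist}(\cdot,\F_0)$ has type 2, with a constant no larger than that of $\F$. So \eqref{sym1} gives
\[
\|{\rm dist}(W_\n(g),\F_0)\|_2\ll2^{Kd/2}\|{\rm dist}(f,\F_0)\|_2+\delta_K .
\]
Choosing first $K$ and then $\F_0$ makes this arbitrarily small, uniformly in $\n$. Thus $(W_\n(g))$ is tight in $\F$; see \cite[Section 2.1]{LT}.

Let $0<t\leq1$. Let $\HH$ be the class of functions $i\mapsto(g-g')_{\n,i}/2$ on $\Lambda_\n$, where $g,g'\in\CC$ and $\int(g-g')^2\leq t^2$. It is of VC type, with a constant independent of $\n$ and $t$. To see this, spread a probability on $\Lambda_\n$ uniformly over the corresponding cells of $[0,1]^d$, and use Jensen's inequality. Also $\sum_ih(i)^2\leq t^2|\n|$ for $h\in\HH$.

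By Lemma \ref{VC}, we may apply \eqref{sym1} to $(X_ie_i)$ in $\ell^1(\Lambda_\n,\F)$. In the symmetrized sum, split $X_i$ according to whether $|X_i|\leq M$. We bound the first part by \eqref{dudley} with $s^2=2^{Kd}M^2|\n|$, and the second by \eqref{T} with $\eta=1$. Uniformly in $\n$, this gives
\[
\Big\|\sup_{\int(g-g')^2\leq t^2}|W_\n(g)-W_\n(g')|\Big\|_2\ll2^{Kd/2}\Big(Mt\sqrt{\log(e/t)}+\big(\E|f|^2\ind_{|f|>M}\big)^{1/2}\Big)+\delta_K .
\]
Let $t\to0$, then $M\to\infty$, then $K\to\infty$. Since $\CC$ is totally bounded, the Arzel\`a--Ascoli theorem shows that $(W_\n)$ is tight in $C_u(\CC,\F)$. Step 1 identifies the limit. $\square$

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{apriori}.} By monotonicity, we may assume that $p'>2$. Let $K\leq l<k$, $A\in\D_k$ and $m=2^{(k-l)d}$. Sort the $m$ cubes of level $l$ inside $A$ by position modulo $2$, and let $J$ be one class. For $I\subset J$, set $S_I=\sum_{B\in I}S_B$. If $B\in J\setminus I$, then $S_I$ is $\G_B$-measurable. Conditioning on $S_I$, we get
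\[
\|S_I\|_p\leq\|S_I-S_{J\setminus I}\|_p+\sum_{B\in J\setminus I}\|\E(S_B|\G_B)\|_p .
\]
Add the same bound for $J\setminus I$, and average over $I$. This gives
\[
\|S_J\|_p\leq2\Big\|\sum_{B\in J}\eps_BS_B\Big\|_p+\sum_{B\in J}\|\E(S_B|\G_B)\|_p .
\]
By Kahane's inequality, \eqref{T} with $\eta=1-p'/p$, and H\"older's inequality,
\[
\E\Big\|\sum_{B\in J}\eps_BS_B\Big\|^p\ll(p-p')^{-3}m^{p/2-1}\lambda_l^{p-p'}\sum_{B\in J}\E\|S_B\|^{p'} .
\]
Also $\|\E(S_B|\G_B)\|^p\leq\lambda_l^{p-1}|\E(S_B|\G_B)|$. Finally, $S_A-\sum_JS_J$ is a sum of at most $m$ terms $x_D$ with levels in $(l,k]$, and $|x_D|\leq2\lambda_k$. Sum over $A$ and use $\lambda_k\geq m\lambda_l$. With $C=C(d,\tau)$, we obtain
\begin{equation}\label{rec}
b_k(p)\leq\frac C{(p-p')^3}\,2^{-(k-l)d(p/2-1)}b_l(p')+C\,4^{(k-l)d}\sum_{j=l}^{k-1}w_j .
\end{equation}

We iterate \eqref{rec} with steps of increasing length. The case $k=K$ is trivial, so assume that $k>K$. Let $k_0=k$ and $k_j=\max(K,k_{j-1}-j)$, and let $N$ be the first index with $k_N=K$. Let $p_j=p'+(p-p')/(j+1)$ and $\mu=d(p'/2-1)>0$. At step $j$, apply \eqref{rec} to $(k_{j-1},k_j,p_{j-1},p_j)$. The coefficient of $b_{k_j}(p_j)$ is at most $C'j^62^{-\mu j}$ if $j<N$, and at most $C'N^6$ if $j=N$. With $P_j=\prod_{1\leq i<j}(C'i^62^{-\mu i})$, we get
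\[
b_k(p)\leq C'N^6P_Nb_K(p')+C\sum_{j=1}^NP_j4^{jd}\sum_{k_j\leq l<k_{j-1}}w_l .
\]
Now $\log_2P_j=-\mu j^2/2+O(j\log(2j))$ and $k-k_j\leq j(j+1)/2$. Hence $j^64^{jd}P_j\leq C''2^{-\mu(k-k_j)/2}$, and the lemma holds with $c=\mu/2$. $\square$

\medskip
\noindent{\bf Proof of Lemma \ref{VC}.} Let $Z(h)=\sum_j\eps_jx_j(h)$ and $\rho(h,h')^2=\sum_j|x_j(h-h')|^2$. The Kahane--Khintchine inequalities \cite[Theorem 4.7]{LT} bound the sub-Gaussian norm of a vector Rademacher sum by a constant times its $\LL^2$ norm. By type 2, $|Z(h)-Z(h')|$ therefore has sub-Gaussian norm $\ll\rho(h,h')$.

Let $\nu$ be the probability on $I$ proportional to $i\mapsto\sum_j|x_j|\,|x_j(i)|$. By the Cauchy--Schwarz inequality, $\rho(h,h')\leq s\|h-h'\|_{\LL^2(\nu)}$. Moreover $\rho(h,0)\leq st$. Dudley's chaining bound \cite[Section 11.1]{LT} uses only the norms of the increments, so it applies to $Z$ on $\HH\cup\{0\}$. It gives
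\[
\big\|\sup_h|Z(h)|\big\|_2\ll s\int_0^t\sqrt{1+a\log(a/u)}\,du\ll st\sqrt{\log(e/t)},
\]
which is \eqref{dudley}.

To prove \eqref{T}, discard the $x_j$ with $\|x_j\|=0$. For $m\geq0$, let $J_m=\{j:2^{-m-1}<\|x_j\|/|x_j|\leq2^{-m}\}$. By \eqref{dudley} with $t=2^{-m}$,
\[
\Big\|\sum_{j\in J_m}\eps_jx_j\Big\|_2\ll\sqrt{m+1}\,2^{-m\eta}\Big(\sum_{j\in J_m}\|x_j\|^{2-2\eta}|x_j|^{2\eta}\Big)^{1/2}.
\]
Sum over $m$ and use the Cauchy--Schwarz inequality. Since $\sum_m(m+1)4^{-m\eta}=(1-4^{-\eta})^{-2}\ll\eta^{-2}$, we get \eqref{T}. $\square$

\end{document}
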